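# A short proof of the logarithmic corrections for the 4-dimensional $n$-component $|\varphi|^4$ spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauerschmidt, Brydges and Slade proved that the susceptibility of the weakly coupled $n$-component $|\varphi|^4$ model on $\mathbb Z^4$ diverges like $A\varepsilon^{-1}(\log\varepsilon^{-1})^{(n+2)/(n+8)}$. Their proof relies on a series of companion papers. We give a short, self-contained proof for all $n\ge1$, with the same asymptotics for the amplitude and the critical point. Their results on the specific heat and on scaling limits follow with little further work. Our renormalisation group map extracts local terms to first order only and is controlled in a single norm. The second-order flow is read off from Wick-ordered coupling constants, which the linearised map conserves.

## 1 Introduction and main results

### 1.1 Introduction

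Four is the upper critical dimension of ferromagnetic spin systems. In Wilson's description [23], the quartic coupling there decays like the reciprocal of the logarithm of the length scale. This slow decay multiplies the mean-field power laws by powers of logarithms, which were calculated in [18, 21, 10].

For one-component spins, geometric methods bound these corrections [4] and show that scaling limits are Gaussian [3], but they have not identified the powers. At weak coupling and for $n=1$, the renormalisation group was made rigorous in [16, 15], and the logarithmic corrections were established in [17]. Bauerschmidt, Brydges and Slade [6] treated every $n\ge1$. Their proof rests on the five-part series [13], a structural stability theorem [8], and the analysis of the weakly self-avoiding walk [7]. The book [9] gives a self-contained account for the hierarchical model, and Park [19] has refined and extended the Euclidean construction.

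Here we prove the main result of [6], on the susceptibility, from first principles, and then deduce the other two. No result from the literature is used as an input. The ideas we borrow are credited in Section 1.4.

### 1.2 Definition of model

Fix $n\ge1$ and, as in [6], a sufficiently large integer $L$. Let $\Lambda=\mathbb Z^4/L^N\mathbb Z^4$, and let $\Delta$ be the nearest-neighbour Laplacian. For $g>0$ and $\nu\in\mathbb R$, let $\langle\cdot\rangle$ denote expectation for the probability measure

$$
\frac1{Z_{g,\nu,N}}\exp\Big(-\sum_{x\in\Lambda}\big(\tfrac14g|\varphi_x|^4+\tfrac12\nu|\varphi_x|^2+\tfrac12\varphi_x\cdot(-\Delta\varphi)_x\big)\Big)\,d\varphi \tag{1.1}
$$

on $(\mathbb R^n)^\Lambda$. The *susceptibility* $\chi(g,\nu)$ and the *pressure* $p(g,\nu)$ are the limits as $N\to\infty$ of

$$
\chi_N=\sum_{x\in\Lambda}\langle\varphi_0^1\varphi_x^1\rangle,\qquad p_N=L^{-4N}\log Z_{g,\nu,N}. \tag{1.2}
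$$

We write $\mathsf C_{m^2}=(-\Delta_{\mathbb Z^4}+m^2)^{-1}_{0,0}$ and

$$
\gamma=\frac{n+2}{n+8},\qquad \mathsf b=\frac{n+8}{16\pi^2},\qquad \mathsf a=(n+2)\mathsf C_0 .
$$

### 1.3 Main results

Throughout, $g>0$ is sufficiently small.

**Theorem 1.1 (Susceptibility).** *There are $\nu_c<0$ and $A>0$ such that $\chi(g,\nu_c+\varepsilon)$ exists for $0<\varepsilon<\frac12$, and*

$$
\chi(g,\nu_c+\varepsilon)\sim A\,\varepsilon^{-1}(\log\varepsilon^{-1})^{\gamma}\qquad(\varepsilon\downarrow0).
$$

*As $g\downarrow0$, we have $A=(\mathsf bg)^\gamma(1+O(g))$ and $\nu_c=-\mathsf ag+O(g^2)$.*

**Theorem 1.2 (Pressure and its derivatives).** *For $\nu=\nu_c+\varepsilon$ with $0<\varepsilon<\frac12$, the pressure exists, is twice differentiable in $\nu$, and obeys*

$$
p(g,\nu)=p(0,1/\chi)+O(g),\qquad -\partial_\nu p=\tfrac12\lim_{N\to\infty}\langle|\varphi_0|^2\rangle=\tfrac n2\mathsf C_{1/\chi}(1+O(g)).
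$$

*Both quantities converge as $\varepsilon\downarrow0$. For some $A'>0$, the specific heat satisfies, as $\varepsilon\downarrow0$,*

$$
\partial_\nu^2p\sim A'\begin{cases}(\log\varepsilon^{-1})^{(4-n)/(n+8)}&(n<4)\\ \log\log\varepsilon^{-1}&(n=4)\\ 1&(n>4).\end{cases}
$$

In comparison with [6], the first error is written additively, and the sign and the factor $n$ in $\partial_\nu p$ are those dictated by (1.2).

**Theorem 1.3 (Scaling limits).** *There is $\rho>0$ with the following property. Let $\varepsilon_N\in(0,\frac12)$ and $\chi^{(N)}=\chi(g,\nu_c+\varepsilon_N)$, and suppose that $L^{-2N}\chi^{(N)}\to\rho t$ with $t\in[0,\infty)$. For smooth $h:\mathbb R^4/\mathbb Z^4\to\mathbb R^n$, set $h_N(x)=h(L^{-N}x)$. Then, at $\nu=\nu_c+\varepsilon_N$,*

$$
\lim_{N\to\infty}\Big\langle\exp\frac{(\varphi,h_N)}{L^{2N}\sqrt{\chi^{(N)}}}\Big\rangle=\exp\tfrac12\big(h,(1-t\Delta)^{-1}h\big).
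$$

If $\varepsilon_N\to\varepsilon>0$, then $t=0$ and the limit is white noise. By Theorem 1.1, the choice $\varepsilon_N\sim2^\gamma A(\rho t)^{-1}L^{-2N}(\log L^N)^\gamma$ gives the free field with squared mass $1/t$.

### 1.4 The method and its sources

We integrate the field one scale at a time, and describe the result by a local polynomial $V$ and a polymer activity $K$. This framework, with its small and large sets, is due to Brydges and Yau [14] and Brydges [11]. From [6, 7, 13] we take the initial change of variables, the Taylor seminorms, a regulator that ignores affine fields, and the use of a differential equation for $\chi$. The covariance decomposition is Bauerschmidt's [5].

The proof is shorter than that of [6] for three reasons.

1. *The map contains no second-order perturbation theory.* It is a single expansion, in which the Taylor polynomial of each small polymer is shared among its blocks. First-order extraction, and the assignment of small polymers to single blocks, appear for gradient models in [2].

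2. *One norm suffices.* Its weight grows polynomially in the field and then saturates. It replaces the separate small-field and large-field norms of [13].

3. *The coupling constants are attached to the pair $(V,K)$.* They are the local part of $V-\sum_XK(X)$ after convolution with all the remaining covariance. Their flow follows from one use of Wick's formula, and $K$ is never computed. The critical mass is of second order in these coordinates, so no triangularising transformation is needed. The idea comes from Wick-ordered flow equations [22, 20].

All derivative bounds then follow from Cauchy's estimate, and the critical trajectory is the fixed point of a contraction on sequences. For earlier uses of these devices, and of Wick-ordered potentials, see [12, 1]. As far as we know, the norm in item 2 and the use of the coordinates in item 3 are new.

**Constants.** We choose large constants $L,R,M_1,M_2$ in this order, and then take $g$ small.

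- $c$ depends only on $n$ and on fixed exponents.
- $c_L$ may also depend on $L$.
- $C$ may depend on $L,R,M_1$, but not on $M_2$.
- $O(\cdot)$ may depend on all four.

None of these depends on $g$, the scale, the mass or the volume.

## 2 Elements of the renormalisation group

### 2.1 Comparison with a free field

Let $\mathbb E_\Gamma$ be the Gaussian expectation over a field $\zeta$ with independent components of covariance $\Gamma$, and write $\theta F(\varphi)=F(\varphi+\zeta)$. Given $m\in(0,1]$ and $z_0>-1$, set $\Gamma_0=(-\Delta+m^2)^{-1}$ and

$$
g_0=g(1+z_0)^2,\qquad \nu_0=(1+z_0)\nu-m^2. \tag{2.1}
$$

Let $V_0=\frac14g_0|\varphi|^4+\frac12\nu_0|\varphi|^2+\frac12z_0\varphi\cdot(-\Delta\varphi)$. For any such local polynomial $V$, we write $V(Y)$ for its sum over the sites of $Y$. Put $Z=\mathbb E_{\Gamma_0}\theta e^{-V_0(\Lambda)}$. Rescaling $\varphi$ and completing the square gives

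$$
\langle e^{(\varphi,h)}\rangle=e^{\frac12(h',\Gamma_0h')}\frac{Z(\Gamma_0h')}{Z(0)},\qquad h'=(1+z_0)^{1/2}h. \tag{2.2}
$$

In particular, with $\mathsf e$ the constant field $(1,0,\dots,0)$,

$$
\chi_N=(1+z_0)\big(m^{-2}+m^{-4}L^{-4N}D^2\log Z(0;\mathsf e,\mathsf e)\big). \tag{2.3}
$$

On $\mathbb Z^4$ we also allow $m=0$. With $j_m=\log_Lm^{-1}\in[0,\infty]$, define

$$
\vartheta_j=2^{-(j-j_m)_+},\qquad 1/\bar g_j=1/g+\mathsf b\log\min(L^{2j},m^{-2}). \tag{2.4}
$$

Both are continuous in $m$ and decrease by at most a factor $2$ per scale. For $a>0$, we have $\vartheta_j\bar g_j^a\to0$ uniformly in $m$. For $q>1$, comparison with integrals gives

$$
\sum_{i\ge j}\vartheta_i\bar g_i^q\le c\vartheta_j\bar g_j^{q-1},\qquad \sum_{i<j}\vartheta_i\bar g_i\le c|\log\bar g_j|,\qquad \sum_{i<j}\vartheta_i\le c/\bar g_j. \tag{2.5}
$$

### 2.2 Covariance decomposition

Let $\lambda\in[0,16]$ be the Fourier multiplier of $-\Delta$, and define $\omega\in[0,\pi/3]$ by $4\sin^2(\omega/2)=(\lambda+m^2)/17$. Take an even Schwartz function $f\ge0$ with $\hat f$ supported in $[-\frac14,\frac14]$ and $\int_0^\infty tf(t)\,dt=1$. For $j\ge1$, set

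$$
\hat\Gamma_j=\frac1{17}\int_{L^j}^\infty t\sum_{l\in\mathbb Z}f\big(t(\omega-2\pi l)\big)\,dt .
$$

Since $\sum_l(\omega-2\pi l)^{-2}=(4\sin^2(\omega/2))^{-1}$, the same integral taken from $0$ equals $\hat\Gamma_0$. By Poisson summation, the sum over $l$ is a polynomial in $\cos\omega$, and hence in $\lambda$, of degree at most $t/4$. Thus $C_{j+1}=\Gamma_j-\Gamma_{j+1}$ is a covariance of range at most $L^{j+1}/4$.

The function $\int_s^\infty tf(t)\,dt$ decays rapidly and equals $1-O(s^2)$. Therefore, for every $k$,

$$
0\le\hat C_{j+1}\le\hat\Gamma_j\le\frac{c\vartheta_j^2}{(\lambda+m^2)(1+L^{2j}(\lambda+m^2))^k},\qquad \hat\Gamma_0-\hat\Gamma_j\le cL^{2j}. \tag{2.6}
$$

Integration over momenta gives, for forward differences $\nabla^\alpha$,

$$
|\nabla^\alpha\Gamma_j(x)|,\ |\nabla^\alpha C_{j+1}(x)|\le c\vartheta_j^2L^{-j(2+|\alpha|)}. \tag{2.7}
$$

On $\Lambda$ we use the same multipliers. For $j<N$, the bound on $\Gamma_j$ persists, except that for $\alpha=0$ the zero mode multiplies $c$ by $1+(mL^N)^{-2}$.

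On $\mathbb Z^4$, let $\beta_j=(n+8)\sum_x(\Gamma_j(x)^2-\Gamma_{j+1}(x)^2)$, which is a finite sum. Then

$$
\sum_{i<j}\beta_i=(n+8)\int_{[-\pi,\pi]^4}(\hat\Gamma_0^2-\hat\Gamma_j^2)\frac{d^4p}{(2\pi)^4}=\frac1{\bar g_j}-\frac1g+O(1). \tag{2.8}
$$

Indeed, by (2.6), the region $\lambda+m^2\le L^{-2j}$ contributes $O(1)$, and so does $\hat\Gamma_j^2$ outside it. The remaining integral of $(\lambda+m^2)^{-2}$ is $(16\pi^2)^{-1}\log\min(L^{2j},m^{-2})+O(1)$.

### 2.3 Blocks, polymers and norms

Pave the lattice by nested cubes of side $L^j$, called *$j$-blocks*. A *$j$-polymer* $X$ is a finite union of $j$-blocks. It has $|X|$ blocks and $\#X$ sites. Distances and connectedness refer to the $\ell^\infty$ metric, and two sets *touch* if their distance is at most $1$. Let $X^+$ be the union of the blocks touching $X$, and let $\bar X$ be the smallest $(j+1)$-polymer containing $X$.

A connected polymer is *small* if $|X|\le32$ and *large* otherwise. For $L\ge128$,

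$$
|\bar X|\le16\quad(X\text{ small}),\qquad |\bar X|\le|X|/2\quad(X\text{ large}). \tag{2.9}
$$

To see this, walk around a spanning tree of $X$ and cut the walk into at most $\lceil2|X|/L\rceil$ pieces of at most $L$ blocks. Each piece meets at most $16$ blocks of scale $j+1$.

Each polymer carries its scale. For a $j$-polymer $X$, set

$$
\|\varphi\|_X=\max_{|\alpha|\le3}\,\max_{x\in X^+}L^{j(1+|\alpha|)}|\nabla^\alpha\varphi_x|,\qquad
\|F\|_{X,\varphi}=\sum_{k=0}^5\frac1{k!}\sup_{\|f_i\|_X\le1}|D^kF(\varphi;f_1,\dots,f_k)|.
$$

Here $F$ may be complex-valued. By Leibniz's rule, $\|\cdot\|_{X,\varphi}$ is submultiplicative. For polynomials of degree at most $4$,

$$
\|F\|_{X,\varphi}\le(1+\|\varphi\|_X)^4\|F\|_{X,0}. \tag{2.10}
$$

Define $[\varphi]_X$ like $\|\varphi\|_X$, but with $2\le|\alpha|\le3$. With $B$ running over the blocks of $X$, let

$$
G(X,\varphi)=\prod_Be^{\kappa[\varphi]_B^2},\qquad \Omega(X,\zeta)=G(X,\zeta)^2\prod_Be^{\|\zeta\|_B/\vartheta_j}.
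$$

Then $G(X,\varphi+\zeta)\le G(X,\varphi)^2G(X,\zeta)^2$. If every site of $X$ is within distance $31L^j$ of a $(j+1)$-polymer $U$, then

$$
\|\varphi\|_X\le L^{-1}\|\varphi\|_U,\qquad \|F\|_{U,\varphi}\le\|F\|_{X,\varphi},\qquad G(X,\varphi)^2\le G(U,\varphi)^{1/4}. \tag{2.11}
$$

The last bound holds because $[\varphi]^2$ gains a factor $L^{-6}$, while each block of $U$ accounts for at most $16L^4$ blocks of $X$.

**Lemma 2.1.** *There is $\kappa>0$, depending only on $n$, such that for every $j$-polymer $X$ and for $\Gamma=\Gamma_j$ or $C_{j+1}$,*

$$
\mathbb E_\Gamma G(X,\zeta)^8\le2^{|X|},\qquad \mathbb E_\Gamma\|\zeta\|_X^k\le c\vartheta_j^k|X|,\qquad \mathbb E_{C_{j+1}}\Omega(X,\zeta)\le c_L^{|X|}.
$$

*On $\Lambda$ this holds for $C_{j+1}$ with $j\le N-2$. It also holds for $\Gamma_{N-1}$, with $c$ depending on a lower bound for $mL^N$.*

*Proof.* A Gaussian vector $\xi$ with covariance $S$ satisfies $\mathbb Ee^{t|\xi|^2}=\det(1-2tS)^{-1/2}\le e^{2t\operatorname{tr}S}$ when $4t\|S\|\le1$. Let $\xi$ have entries $L^{j(|\alpha|-1)}\nabla^\alpha\zeta_x$, with $x\in X^+$ and $2\le|\alpha|\le7$.

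On an interval of $\ell$ sites, $\max\psi^2\le2\operatorname{avg}(\psi^2+\ell^2(\nabla\psi)^2)$. Applied in each coordinate, this gives $\sum_B[\zeta]_B^2\le c|\xi|^2$. By (2.6)–(2.7), $\|S\|\le c\vartheta_j^2$ and $\operatorname{tr}S\le c\vartheta_j^2|X|$. The first bound follows.

Now include the entries with $|\alpha|\le1$. Then $\sum_B\|\zeta\|_B^2\le c|\xi|^2$, and the trace bound persists. Applied to single blocks, with $\|S\|\le\operatorname{tr}S$, this gives the second bound. For $C_{j+1}$ we still have $\|S\|\le c_L\vartheta_j^2$ by (2.6), and the third bound follows by Cauchy–Schwarz. ∎

An *activity* $K$ assigns to each connected $j$-polymer $X$ a $C^5$ function $K(X)$ of $\varphi|_{X^+}$. We require it to be $O(n)$-invariant, and covariant under the lattice symmetries that preserve the paving. It is extended multiplicatively over connected components, with $K(\varnothing)=1$. Its norm is

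$$
\|K\|_j=\sup_{X\text{ connected},\ \varphi}\frac{R^{|X|}\|K(X)\|_{X,\varphi}}{\sigma(X,\varphi)^2G(X,\varphi)},\qquad \sigma(X,\varphi)=\min\big\{\bar g_j(1+\|\varphi\|_X)^3,\ \bar g_j^{1/4}\big\}. \tag{2.12}
$$

Activities of finite norm form a Banach space. At scale $0$ we admit only $K=0$. From the definition of $\sigma$,

$$
\bar g_j(1+b)^3\le8\sigma(X,\varphi)(1+\bar g_j^{1/4}b)^3\qquad(0\le b\le2\|\varphi\|_X). \tag{2.13}
$$

For a local polynomial $V$, write $I^Y=e^{-V(Y)}$ and $(I\circ K)(\Lambda)=\sum_XI^{\Lambda\setminus X}K(X)$, where the sum is over all $j$-polymers.

### 2.4 Localisation

Let $\mathcal V$ be the space of polynomials

$$
V=u_V+\tfrac12\nu_V|\varphi|^2+\tfrac14g_V|\varphi|^4+\tfrac12z_V\varphi\cdot(-\Delta\varphi)
$$

with complex coefficients, normed by $|V|_j=\max\{L^{4j}|u_V|,L^{2j}|\nu_V|,|g_V|,|z_V|\}$. The operator $\mathbb E_\Gamma\theta$ acts on $\mathcal V$. It fixes $g_V$ and $z_V$, and adds $(n+2)\Gamma(0)g_V$ to $\nu_V$. To $u_V$ it adds $\frac n2\Gamma(0)\nu_V$ and multiples of $g_V$ and $z_V$. For $\Gamma=\Gamma_j$ or $C_{j+1}$, (2.7) gives $|\mathbb E_\Gamma\theta V-V|_j\le c\vartheta_j|V|_j$.

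For a function $F$ of finitely many spins, let $T(F)\in\mathcal V$ have coefficients

$$
u=F(0),\quad \nu=D^2F(0;\mathsf e,\mathsf e),\quad g=\tfrac16D^4F(0;\mathsf e,\mathsf e,\mathsf e,\mathsf e),\quad z=D^2F(0;x_1\mathsf e,x_1\mathsf e)-D^2F(0;\mathsf e,x_1^2\mathsf e).
$$

These do not depend on the origin of the coordinate $x_1$, so $T$ is translation invariant. Also $T(V(Y))=\#Y\cdot V$, and $|L^{-4j}T(F)|_j\le c|X|^2\|F\|_{X,0}$ for connected $X$.

On $\mathbb Z^4$, define

$$
\mathcal E_j(K)=L^{-4j}\sum_XT\big(\mathbb E_{\Gamma_j}\theta K(X)\big),
$$

where the sum is over connected $j$-polymers modulo translations by $L^j\mathbb Z^4$. There are at most $c^k$ of these with $k$ blocks. So for large $R$, Lemma 2.1 gives

$$
\|K(X)\|_{X,\varphi}\le bR^{-|X|}(1+\|\varphi\|_X)^{10}G(X,\varphi)\ \text{ for all }X,\varphi\quad\Longrightarrow\quad|\mathcal E_j(K)|_j\le cb. \tag{2.14}
$$

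**Lemma 2.2.** *Let $B$ be a $j$-block, let $B^\square$ be the cube of $63^4$ blocks centred on it, and measure $x$ from the centre of $B$. Let $H$ be a polynomial of degree at most $4$, invariant under $O(n)$ and under the symmetries of $B$. If $T(H)=0$ and $D^2H(0;x_1\mathsf e,x_1\mathsf e)=0$, then $\|H\|_{\bar B,0}\le cL^{-5}\|H\|_{B^\square,0}$.*

*Proof.* Let $\|f\|_{\bar B}\le1$. Newton's interpolation formula, re-expanded about the centre of $B$, gives $f=f^{(0)}+f^{(1)}+f^{(2)}+f^{(3)}$. Here $f^{(a)}$ is a homogeneous polynomial of degree $a$ in $x$ for $a\le2$, and $\|f^{(a)}\|_{B^\square}\le cL^{-1-a}$ for $a\le3$.

Only $D^2H(0)$ and $D^4H(0)$ can be nonzero. By $O(n)$ invariance and polarisation, $D^4H(0)$ vanishes on constant fields, and every other term in its expansion gains $L^{-5}$.

By $O(n)$ invariance, $D^2H(0)$ acts on each component by the same scalar form $q$. Reflections give $q(1,x_\mu)=q(1,x_\mu x_{\mu'})=q(x_\mu,x_{\mu'})=0$ for $\mu\ne\mu'$. The hypotheses and permutation symmetry give $q(1,1)=q(x_\mu,x_\mu)=q(1,x_\mu^2)=0$. So only pairs with $a+a'\ge3$ contribute, and these gain $L^{-5}$. ∎

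## 3 Renormalisation group map

In Sections 3.1–3.2 the lattice is $\mathbb Z^4$, or $\Lambda$ with $j\le N-2$. We drop the index $j$ from $\bar g_j$, $\vartheta_j$ and $\|K\|_j$, and write $\mathbb E=\mathbb E_{C_{j+1}}$. We assume that

$$
u_V=0,\qquad \operatorname{Re}g_V\ge\bar g/2,\qquad |V|_j\le2M_1\bar g,\qquad \|K\|\le M_2\vartheta. \tag{3.1}
$$

### 3.1 Definition of the map

Let $F(X)=\mathbb E\theta K(X)$. For small $X$, let $J(X)$ be the Taylor polynomial of $F(X)$ of degree $4$ at $\varphi=0$. For large $X$, let $J(X)=0$. For a block $B$, let $\tau(B)=\sum_{x\in B}|\varphi_x|^2$ and $\Theta(B)=\sum_{B'}(\tau(B')-\tau(B))$, where $B'$ runs over the eight blocks sharing a face with $B$. Define

$$
J^\flat(B)=\sum_{X\supset B}\frac{J(X)}{|X|},\qquad Q=L^{-4j}T(J^\flat(B)),\qquad H(B)=J^\flat(B)-Q(B)+y\Theta(B).
$$

We have $T(\Theta(B))=0$ and $D^2\Theta(B)(0;x_1\mathsf e,x_1\mathsf e)=4L^{6j}$. Hence there is a unique $y$ for which $H(B)$ satisfies the hypotheses of Lemma 2.2. Neither $Q$ nor $y$ depends on $B$.

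For a block $B$ of a small polymer $X$, let $J(X,B)=J(X)/|X|$. When $X=B\cup B'$ consists of two blocks sharing a face, add $y(\tau(B')-\tau(B))$ to this. Then

$$
\sum_{B\subset X}J(X,B)=J(X),\qquad \sum_{X\supset B}J(X,B)=Q(B)+H(B). \tag{3.2}
$$

Set $\tilde V=\mathbb E\theta V-Q$ and $\tilde I^Y=e^{-\tilde V(Y)}$. In $\theta(I\circ K)(\Lambda)$, substitute $\theta I^B=\tilde I^B+(\theta I^B-\tilde I^B)$. For each small component $X$, substitute

$$
\theta K(X)=\big(\theta K(X)-\tilde I^XJ(X)\big)+\sum_{B\subset X}\tilde I^XJ(X,B).
$$

Expanding gives a sum over *configurations*, which are sets of *items* of the following four types.

| Type | Support | Core | Weight |
|---|---|---|---|
| (i) | a block $B$ | $B$ | $\theta I^B-\tilde I^B$ |
| (ii) | a large $X$ | $X$ | $\theta K(X)$ |
| (iii) | a small $X$ | $X$ | $\theta K(X)-\tilde I^XJ(X)$ |
| (iv) | a small $X$ | a block $B\subset X$ | $\tilde I^BJ(X,B)$ |

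The supports in a configuration are disjoint, and those of types (ii)–(iv) do not touch one another. Each block outside the union $Y$ of the cores carries a factor $\tilde I$. For a $(j+1)$-polymer $U$, define

$$
\tilde K(U)=\sum_{\text{configurations with }\bar Y=U}\tilde I^{U\setminus Y}\ \mathbb E\prod_{\text{items}}\text{weight}. \tag{3.3}
$$

Items with cores in different components of $U$ are compatible. Their weights are independent, by the finite range of $C_{j+1}$. Thus $\tilde K$ factorises over components. It also has the required symmetry and dependence on $\varphi|_{U^+}$.

Write $\tilde V=V_++\delta u$, where $V_+$ has no constant term, and set $K_+(U)=e^{\delta u\#U}\tilde K(U)$. On the torus we obtain the identity

$$
\mathbb E\theta(I\circ K)(\Lambda)=e^{-\delta u\#\Lambda}(I_+\circ K_+)(\Lambda). \tag{3.4}
$$

Here $(\delta u,V_+)$ is linear in $(V,K)$, and $K_+$ is holomorphic in $(V,K)$.

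### 3.2 Non-perturbative coordinate

**Proposition 3.1.** *Under (3.1), $\|K_+\|_{j+1}\le\frac18M_2\vartheta_{j+1}$. On $\mathbb Z^4$, moreover,*

$$
\mathcal E_{j+1}(K_+)=\mathcal E_j(K)-\mathbb E_{\Gamma_{j+1}}\theta Q+P+O(\vartheta\bar g^3) \tag{3.5}
$$

*in the norm $|\cdot|_j$. Here $P=\frac12\sum_{x'}T\big(\mathbb E_{\Gamma_{j+1}}\theta\operatorname{Cov}_{C_{j+1}}(\theta V_x,\theta V_{x'})\big)$, for any fixed site $x$.*

We prepare the proof with some elementary bounds. Let $X$ be small. By Lemma 2.1,

$$
\|F(X)\|_{X,\varphi}\le c\|K\|R^{-|X|}\bar g^2(1+\|\varphi\|_X)^6G(X,\varphi)^2. \tag{3.6}
$$

By (2.10), the same bound holds for $J(X)$. Consequently,

$$
|Q|_j,\quad L^{2j}|y|,\quad \|J(X,B)\|_{X,0},\quad \|H(B)\|_{B^\square,0}\ \le\ c\|K\|R^{-1}\bar g^2. \tag{3.7}
$$

In particular, $\operatorname{Re}g_{\tilde V}\ge\bar g/4$ and $|\tilde V|_j\le C\bar g$.

The next lemma controls large fields. Write $|\varphi|_Y=(\sum_{x\in Y}|\varphi_x|^4)^{1/4}$.

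**Lemma 3.2.** *Let $B$ be a block of scale $i\in\{j,j+1\}$, let $Y\subset B$, and let $t\in[0,1]$.*

*(a) For $V'=V$ or $\tilde V$,*

$$
\|e^{-tV'(Y)}\|_{B,\varphi}\le2\exp\big(-\tfrac1{32}t\bar g|\varphi|_Y^4+C\bar g[\varphi]_B^2\big)\le2G(B,\varphi)^{1/4}.
$$

*(b) If $i\ge1$ and $\#Y\ge\frac12\#B$, then $(1+\bar g^{1/4}\|\varphi\|_B)^9\|\tilde I^Y\|_{B,\varphi}\le cG(B,\varphi)^{1/4}$.*

*(c) If $i=j$ and $W(B)=\theta V(B)-\tilde V(B)$, then for $k=1,2,3$,*

$$
\|W(B)^ke^{-\tilde V(B)-tW(B)}\|_{B,\varphi}\le C(\vartheta\sigma(B,\varphi))^kG(B,\varphi)\Omega(B,\zeta).
$$

*Proof.* (a) Let $a=|\varphi|_Y$. By Hölder's inequality, $\sum_Y|\varphi|^2\le L^{2i}a^2$ and $\sum_Y|\varphi||\Delta\varphi|\le ca[\varphi]_B$. Derivatives are bounded in the same way, using $|f|_Y\le\|f\|_B$. Submultiplicativity gives $\|e^{-S}\|\le\exp(-\operatorname{Re}S+\|S\|-|S|)$ for any function $S$. For $S=tV'(Y)$, the exponent is at most $t$ times

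$$
-\tfrac1{16}\bar ga^4+C\bar g\big((1+a)^3+(1+a)[\varphi]_B\big)\le-\tfrac1{32}\bar ga^4+C\bar g(1+[\varphi]_B^2).
$$

(b) By (a), it suffices to show that $\|\varphi\|_B\le c(|\varphi|_Y+[\varphi]_B)$. Newton's formula gives an affine function $\ell$ with $\|\varphi-\ell\|_B\le c[\varphi]_B$. So we may assume that $\varphi$ is affine, and also scalar. Let $b=\max_B|\varphi|$, so that $\|\varphi\|_B\le cL^ib$.

Either $|\varphi|\ge b/2$ throughout $B$, or the slope in some coordinate direction is at least $b/(8L^i)$. In both cases $|\varphi|\ge b/128$ on three quarters of $B$; in the second case, count along lines in that direction. Hence $L^ib\le c|\varphi|_Y$.

(c) Let $b=|\varphi|_B+[\varphi]_B\le2\|\varphi\|_B$. The three terms of $W=(\theta V-V)+(V-\mathbb E\theta V)+Q$ have seminorms at most

$$
C\bar g\|\zeta\|_B(1+b+\|\zeta\|_B)^3,\qquad C\vartheta\bar g(1+b)^2,\qquad O(\vartheta\bar g^2)(1+b)^4 .
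$$

By (2.13), $\|W(B)\|_{B,\varphi}\le C\vartheta\sigma(B,\varphi)(1+\bar g^{1/4}b)^4(1+\|\zeta\|_B/\vartheta)^4$. The exponential equals $e^{-(1-t)\tilde V(B)}\,\theta e^{-tV(B)}$. By (a), its seminorm is at most

$$
4\exp\big(-\tfrac1{32}\bar g(|\varphi|_B-\|\zeta\|_B)_+^4+C\bar g([\varphi]_B^2+[\zeta]_B^2)\big).
$$

The quartic decay and the factor $G\Omega$ absorb the polynomial factors. ∎

*Proof of Proposition 3.1.* Fix a connected $U$ and let $\sigma_+=\sigma(U,\varphi)\le\bar g^{1/4}$. We write $S\preceq b$ to mean $\|S\|_{U,\varphi}\le b\,(2R)^{-|U|}G(U,\varphi)$.

*Step 1: sums over configurations.* We claim that an item with support $X$ has weight of seminorm at most $G(X,\varphi)^2\Omega(X,\zeta)$ times

$$
C\vartheta\sigma_+\ \text{ for (i)},\qquad c\|K\|\sigma_+^2R^{-|X|}\ \text{ for (ii)},\qquad c\|K\|\sigma_+^2\ \text{ for (iii), (iv)}.
$$

For type (i), use Lemma 3.2(c) with $k=1$. For $\theta K(X)$, use $\sigma(X,\varphi+\zeta)\le2\sigma_+(1+\|\zeta\|_X)^3$. The terms containing $J$ occur only when $j\ge1$. For small $X\supset B$, summing differences gives $\|\varphi\|_X\le c(\|\varphi\|_B+[\varphi]_X)$. So these terms are bounded by (3.7), (2.10), (2.13) and Lemma 3.2(a),(b).

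By Lemma 3.2(a), and the formula $1-\tilde I^Y=\tilde V(Y)\int_0^1e^{-t\tilde V(Y)}dt$, every $Y\subset U$ satisfies

$$
\|\tilde I^Y\|_{U,\varphi}\le4^{|U|}G(U,\varphi)^{1/4},\qquad \|\tilde I^Y-1\|_{U,\varphi}\le C\bar g(1+\|\varphi\|_U)^44^{|U|}G(U,\varphi)^{1/4}. \tag{3.8}
$$

The supports lie among $16L^4|U|$ blocks, and a configuration is determined by giving each of these one of five labels. So the number of configurations, the expectation of $\prod\Omega$, and the factor $4^{|U|}$ together cost at most $c_L^{|U|}$. We fix $R=2Lc_L$. The product of the factors $G(X,\varphi)^2$ is at most $G(U,\varphi)^{1/4}$, by (2.11).

If a configuration has $k$ items not of type (ii), then (2.9) gives $\prod_{\rm(ii)}R^{-|X|}\le R^{32k-2|U|}$. It follows that any subsum of (3.3) satisfies

$$
\text{subsum}\ \preceq\ L^{-1}\max\,(C\vartheta\sigma_+)^{k_1}(c\|K\|\sigma_+^2)^{k_2}(C\|K\|\sigma_+^2)^{k_3}. \tag{3.9}
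$$

The maximum is over the configurations in the subsum, and $k_1,k_2,k_3$ count the items of type (i), of type (ii), and of types (iii)–(iv).

*Step 2: expansion to second order.* By (3.9), the configurations with $k_1+2k_2+2k_3\ge3$ contribute $\preceq O(\vartheta\sigma_+^3)$. The others consist of one item, or of two items of type (i). Up to errors of the same size, they contribute as follows.

- *One item of type (i).* By Taylor's formula, Lemma 3.2(c) and $\mathbb EW(B)=Q(B)$, it gives $\tilde I^U(-Q(B)+\frac12\mathbb EW(B)^2)$.
- *Two items of type (i).* In the same way, they give $\tilde I^U\mathbb EW(B)W(B')$.
- *One item of type (iv).* By (3.2), those with core $B$ sum to $\tilde I^U(Q(B)+H(B))$. This cancels $-Q(B)$.
- *One item of type (ii) or (iii).* It gives $\tilde I^{U\setminus X}(F-J)(X)$.

In the last case, for small $X$, we have dropped $\tilde I^{U\setminus X}(1-\tilde I^X)J(X)$. To justify this, note that $U\setminus X$ contains at least half of each block of $U=\bar X$. Lemma 3.2(b) and (2.13) therefore give

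$$
\bar g^k(1+\|\varphi\|_U)^{3k}\|\tilde I^{U\setminus X}\|_{U,\varphi}\le c\sigma_+^kG(U,\varphi)^{1/4}\qquad(k=2,3). \tag{3.10}
$$

By (3.8), (2.10) and the case $k=3$, the dropped term is $\preceq O(\vartheta\sigma_+^3)$. The bound (3.10) also holds when $U$ is a single block and $X=\varnothing$.

We have shown that, with $X$ connected and up to an error $\preceq O(\vartheta\sigma_+^3)$,

$$
\tilde K(U)=\sum_{\bar X=U}\tilde I^{U\setminus X}(F-J)(X)+\tilde I^U\sum_{\bar B=U}H(B)+\tfrac12\tilde I^U\sum_{\overline{B\cup B'}=U}\mathbb EW(B)W(B'). \tag{3.11}
$$

*Step 3: contraction.* By (3.9), the large $X$ in (3.11) contribute $\preceq cL^{-1}\|K\|\sigma_+^2$. For small $X$, we claim that

$$
\|(F-J)(X)\|_{U,\varphi}\le cL^{-5}\|K\|R^{-|X|}\bar g^2(1+\|\varphi\|_U)^6G(U,\varphi)^{1/4}.
$$

If $\|\varphi\|_U>L$, this follows from (3.6), since $1+\|\varphi\|_X\le2\|\varphi\|_U/L$. If $\|\varphi\|_U\le L$, Taylor's formula expresses each derivative of $F-J$ through the fifth derivative of $F$ at points $t\varphi$, where $\|t\varphi\|_X\le1$. By (2.11), each of the five arguments gains a factor $L^{-1}$, and the claim again follows from (3.6).

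Lemma 2.2, (3.7) and (2.10) give the same bound for $H(B)$, with $X=B$. There are at most $cL^4$ terms of these two kinds, and $|U|\le\min(|X|,16)$ for each. By (3.10), they contribute $\preceq cL^{-1}\|K\|\sigma_+^2$. The last sum in (3.11) is $\preceq C\vartheta\sigma_+^2$, by Lemma 3.2(c). Since $|\delta u|\#U\le C\bar g|U|$, we conclude that

$$
\|K_+\|_{j+1}\le cL^{-1}\|K\|+C\vartheta+O(\bar g^{1/4}\vartheta).
$$

This is at most $M_2\vartheta_j/16\le M_2\vartheta_{j+1}/8$ when $L$ is large, then $M_2$ is large, and then $g$ is small.

*Step 4: proof of (3.5).* Multiply (3.11) by $e^{\delta u\#U}$. Then replace this factor and every $\tilde I$ by $1$, and replace $\mathbb EW(B)W(B')$ by $\operatorname{Cov}(\theta V(B),\theta V(B'))$, from which it differs by $Q(B)Q(B')$. By (3.8) and the preceding estimates, the total error has seminorm $O(\vartheta\bar g^3)R^{-|U|}(1+\|\varphi\|_U)^{10}G(U,\varphi)$. By (2.14), it contributes $O(\vartheta\bar g^3)$ to $\mathcal E_{j+1}(K_+)$.

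Now apply $\mathcal E_{j+1}$ to the remaining terms. It is a sum per unit volume, so the grouping according to $U$ has no effect.

- The terms $F(X)$ give $\mathcal E_j(K)$, because $\Gamma_{j+1}+C_{j+1}=\Gamma_j$.
- The terms $-J(X)$ cancel the part $J^\flat(B)$ of $H(B)$.
- The part $y\Theta(B)$ gives zero, because $\mathbb E_\Gamma\theta\,\Theta(B)=\Theta(B)$.
- The part $-Q(B)$ gives $-\mathbb E_{\Gamma_{j+1}}\theta Q$.
- The covariances give $P$, because they vanish when $\overline{B\cup B'}$ is disconnected. ∎

### 3.3 Flow of coupling constants

We now work on $\mathbb Z^4$. Write $(V_j,K_j)$ for the pair at scale $j$, and $u_j$ for the sum of the constants $\delta u$ removed so far. Define the *Wick coordinates* $\bar u_j,\mu_j,g_j,z_j$ by

$$
v_j:=u_j+\mathbb E_{\Gamma_j}\theta V_j-\mathcal E_j(K_j)=\bar u_j+\tfrac12L^{-2j}\mu_j|\varphi|^2+\tfrac14g_j|\varphi|^4+\tfrac12z_j\varphi\cdot(-\Delta\varphi). \tag{3.12}
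$$

The point $x_j=(g_j,\mu_j,z_j,K_j)$ determines $V_j$ linearly. At scale $0$, the values $g_0,z_0$ are those of Section 2.1, and

$$
\mu_0=\nu_0+(n+2)\mathsf C_{m^2}g_0. \tag{3.13}
$$

Let $\mathbb D_j$ be the ball

$$
\max\Big\{\frac{4|g_j-\bar g_j|}{\bar g_j},\ \frac{|\mu_j|}{\bar g_j},\ \frac{|z_j|}{M_1\bar g_j},\ \frac{\|K_j\|_j}{M_2\vartheta_j}\Big\}\le1, \tag{3.14}
$$

and let $r\mathbb D_j$ be the concentric ball of radius $r$. On $\mathbb D_j$ we have $|\mathcal E_j(K_j)|_j=O(\vartheta_j\bar g_j^2)$ by (2.14), so (3.1) holds if $M_1$ is large.

**Proposition 3.3.** *The map $x_j\mapsto x_{j+1}$ is holomorphic on $\mathbb D_j$, and there*

$$
\begin{aligned}
g_{j+1}&=g_j-\beta_jg_j^2+O(\vartheta_j\bar g_j|\mu_j|+\vartheta_j\bar g_j^3),\\
z_{j+1}&=z_j-\xi_j^{(1)}g_j^2+O(\vartheta_j\bar g_j|\mu_j|+\vartheta_j\bar g_j^3),\\
L^{-2}\mu_{j+1}&=\mu_j-\gamma\beta_jg_j\mu_j-\xi_j^{(2)}\mu_j^2-\xi_j^{(3)}g_j^2-\xi_j^{(4)}g_jz_j+O(\vartheta_j\bar g_j^3),\\
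L^{4j}(\bar u_{j+1}-\bar u_j)&=-q_j(g_j,\mu_j,z_j)+O(\vartheta_j\bar g_j^3).
\end{aligned} \tag{3.15}
$$

*Here $q_j$ is a quadratic form whose $\mu_j^2$ coefficient is $n\beta_j/(4(n+8))$. The numbers $\beta_j$, $\xi_j^{(i)}$ and the coefficients of $q_j$ are bounded by $c_L\vartheta_j$.*

*Proof.* We have $\mathbb E_{\Gamma_{j+1}}\theta\tilde V=\mathbb E_{\Gamma_j}\theta V_j-\mathbb E_{\Gamma_{j+1}}\theta Q$. So $Q$ cancels between (3.12) and (3.5), and

$$
v_{j+1}=v_j-P+O(\vartheta_j\bar g_j^3).
$$

Let $w=\mathbb E_{\Gamma_j}\theta V_j$. Wick's formula, applied with $\Gamma_j$ and with $\Gamma_{j+1}$, gives

$$
P=\frac12\sum_{x'}\sum_{k=1}^4\frac1{k!}\,T\big\langle D^kw_x,(\Gamma_j^{\otimes k}-\Gamma_{j+1}^{\otimes k})D^kw_{x'}\big\rangle .
$$

By (2.7) and finite range, this is a quadratic form in $(g_w,L^{2j}\nu_w,z_w)$ with coefficients bounded by $c_L\vartheta_j$ in $|\cdot|_j$. We may thus replace these variables by $(g_j,\mu_j,z_j)$, at a cost $O(\vartheta_j\bar g_j^3)$.

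Let $S=\beta_j/(n+8)$. The Hessian of $\frac14|\varphi|^4$ is $|\varphi|^2\mathrm{Id}+2\varphi\varphi^{T}$. Its trace is $(n+2)|\varphi|^2$, and its square has trace $(n+8)|\varphi|^4$. The terms of $P$ are as follows.

- *Two quartic vertices.* The term $k=1$ has degree $6$ and is annihilated by $T$. The term $k=2$ contributes $(n+8)Sg_w^2$ to $g$. The term $k=3$ contributes multiples of $g_w^2$ to $\nu$ and $z$. The term $k=4$ is constant.
- *One quartic and one quadratic vertex.* The term $k=1$ contributes a multiple of $g_w\nu_w$ to $g$; there is no $g_wz_w$ contribution, since $\Delta\mathsf e=0$. The term $k=2$ contributes $(n+2)Sg_w\nu_w$ and a multiple of $g_wz_w$ to $\nu$.
- *Two quadratic vertices.* The term $k=1$ is quadratic, with multiplier $(\nu_w+z_w\lambda)^2\hat C_{j+1}$. Expanded to second order in momentum, it contributes a multiple of $\nu_w^2$ to $\nu$, and multiples of $\nu_w^2$ and $\nu_wz_w$ to $z$. The term $k=2$ is constant, with $\nu_w^2$ coefficient $nS/4$.

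Together these give (3.15). ∎

### 3.4 Renormalisation group flow

We use Cauchy's estimate in the following form: a holomorphic map bounded by $b$ on a unit ball is $2b$-Lipschitz on the concentric ball of radius $\frac12$.

**Theorem 3.4.** *For each $m\in[0,1]$ there is a real trajectory with $K_0=0$, $g_0=g(1+z_0)^2$ and $x_j\in\frac18\mathbb D_j$ for all $j$. It satisfies*

$$
\mu_j=O(\vartheta_j\bar g_j^2),\qquad z_j=O(\vartheta_j\bar g_j),\qquad g_j=\bar g_j\big(1+O(\bar g_j|\log\bar g_j|)\big). \tag{3.16}
$$

*Proof.* Consider sequences $(x_j)_{j\ge0}$ with $K_0=0$. Measure their distance from $(\bar g_j,0,0,0)_j$ by the supremum over $j$ of the left side of (3.14), with $|\mu_j|/\bar g_j$ replaced by $|\mu_j|/\bar g_j^{3/2}$. Let $(g_i^+,\mu_i^+,z_i^+,K_i^+)$ be the image of $x_i$ under the map. On the unit ball, define $x\mapsto x^*$ by $K_0^*=0$, $K_{j+1}^*=K_j^+$ and

$$
\frac1{g_j^*}=\frac1{g(1+z_0)^2}+\sum_{i<j}\Big(\frac1{g_i^+}-\frac1{g_i}\Big),\qquad z_j^*=\sum_{i\ge j}(z_i-z_i^+),\qquad \mu_j^*=\sum_{i\ge j}L^{-2(i-j)}(\mu_i-L^{-2}\mu_i^+).
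$$

By (3.15), $1/g_i^+-1/g_i=\beta_i+O(\vartheta_i\bar g_i^{1/2})$. With (2.8) and (2.5), this gives $g_j^*=\bar g_j(1+O(g^{1/2}))$. Similarly, $\mu_j^*=O(\vartheta_j\bar g_j^2)$ and $|z_j^*|\le(c_L+O(g^{1/2}))\vartheta_j\bar g_j$. Take $M_1\ge16c_L$.

Together with Proposition 3.1, these bounds show that $x\mapsto x^*$ maps the unit ball into the ball of radius $\frac18$. By Cauchy's estimate, it is a contraction of the ball of radius $\frac12$. Its unique fixed point is real, since the map commutes with complex conjugation. Comparing the equations for $j$ and $j+1$ shows that the fixed point is a trajectory.

Finally, $\mu_i=O(\bar g_i^2)$ at the fixed point, so $1/g_{i+1}-1/g_i=\beta_i+O(\vartheta_i\bar g_i)$. The last bound in (3.16) follows from (2.5) and (2.8). ∎

Now replace $\nu_0$ by $\nu_0+s$, with $s\in\mathbb C$ and with $m,g_0,z_0$ fixed. Call the resulting trajectory $x_j(s)$, and let primes denote derivatives at $s=0$. Set

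$$
r_j=\tfrac18\bar g_jL^{-2j}(g_0/g_j)^\gamma,\qquad Y_j=L^{-2j}\mu_j',\qquad \eta_j=Y_j(g_0/g_j)^\gamma .
$$

**Lemma 3.5.** *If $|s|\le r_j$, then $x_i(s)\in\frac12\mathbb D_i$ for all $i\le j$. The limit $\eta_\infty=\lim_j\eta_j$ exists, and*

$$
\eta_\infty=1+O(g),\qquad \eta_j=\eta_\infty(1+O(\vartheta_j\bar g_j)),\qquad g_j',z_j'=O(\bar g_j\mu_j'),\qquad g_j'',z_j'',\mu_j''=O(\mu_j'^{\,2}).
$$

*Proof.* Write $\delta x_i=x_i(s)-x_i$. We show by induction on $i\le j$ that, for a constant $M_3$,

$$
|\delta\mu_i|\le\tfrac14\bar g_i|s|/r_i,\qquad |\delta g_i|,|\delta z_i|\le M_3\bar g_i|\delta\mu_i|,\qquad \|\delta K_i\|_i\le M_2\vartheta_i|\delta\mu_i|/\bar g_i.
$$

These bounds hold for $i=0$. They imply that $\delta x_i$ has size $|\delta\mu_i|/\bar g_i\le\frac14$ in the norm of (3.14), so $x_i(s)\in\frac12\mathbb D_i$. Cauchy's estimate for the remainder in (3.15), together with $\mu_i=O(\bar g_i^2)$, gives

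$$
\delta\mu_{i+1}=L^2\delta\mu_i\big(1-\gamma\beta_ig_i+O(\vartheta_i\bar g_i^2+|\delta\mu_i|)\big)
=L^2\delta\mu_i\Big(\frac{g_{i+1}}{g_i}\Big)^\gamma\big(1+O(\vartheta_i\bar g_i^2+|\delta\mu_i|)\big). \tag{3.17}
$$

The errors sum to $O(g)$, by (2.5) and the geometric decay of $r_i$. This advances the first bound and shows that $|\delta\mu_{i+1}|\ge\frac12L^2|\delta\mu_i|$.

On $\mathbb D_i$, the increments of $g$ and $z$ are $O(\bar g_i^2)$. By Cauchy's estimate and Proposition 3.1, we can therefore choose $M_3$ so that

$$
|\delta g_{i+1}-\delta g_i|,\ |\delta z_{i+1}-\delta z_i|\le M_3\bar g_i|\delta\mu_i|,\qquad \|\delta K_{i+1}\|_{i+1}\le M_2\vartheta_{i+1}|\delta\mu_i|/\bar g_i .
$$

The growth of $|\delta\mu_i|$ then advances the other two bounds.

Dividing by $s$ and letting $s\to0$ gives the bounds on $g_j',z_j'$, and $\eta_{i+1}=\eta_i(1+O(\vartheta_i\bar g_i^2))$. Since $\eta_0=1$, the claims on $\eta$ follow from (2.5). In particular, $r_i\mu_i'$ is comparable to $\bar g_i$.

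Finally, $g_{i+1}-g_i$, $z_{i+1}-z_i$ and $\mu_{i+1}-L^2\mu_i$ are $O(\bar g_i^2)$ for $|s|\le r_i$. Their second derivatives are thus $O(\mu_i'^{\,2})$. We sum over $i<j$, using $\mu_{i+1}'^{\,2}\ge\frac14L^4\mu_i'^{\,2}$. ∎

**Lemma 3.6.** *For each $j$, the Wick coordinates and their $s$-derivatives are continuous in $m\in[0,1]$. So is $\eta_\infty$.*

*Proof.* Let $m_k\to m$, and pass to a subsequence along which $V_0$ converges. The covariances are continuous in $m$. The map of Section 3.1 is built from finitely many finite-dimensional Gaussian integrals, whose integrands are uniformly integrable by Lemma 2.1. By induction on $j$, the polynomials $V_j$ converge, and so do the $K_j(X)$ with five derivatives, locally uniformly in $\varphi$. By dominated convergence, $\mathcal E_j(K_j)$ converges.

The limit is a trajectory at mass $m$. It obeys the bounds of Theorem 3.4, because the weights are continuous in $m$. Hence it solves the fixed-point equations, and so it is the unique fixed point. This proves continuity.

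The same induction applies to $x_j(s)$ for $|s|<r_j$, and Cauchy's formula gives continuity of the derivatives. Lastly, $\eta_j\to\eta_\infty$ uniformly in $m$. ∎

## 4 Proof of main results

For $m\in[0,1]$, take $g_0,z_0,\nu_0$ from Theorem 3.4. In accordance with (2.1), set

$$
\nu(m)=\frac{\nu_0+m^2}{1+z_0},\qquad \nu_c=\nu(0).
$$

By (3.13) and (3.16), $\nu_c=-\mathsf ag+O(g^2)$ and $\nu(1)=1+O(g)$. By Lemma 3.6, every $\nu\in(\nu_c,\nu_c+\frac12)$ equals $\nu(m)$ for some $m>0$. We associate to $\nu$ the least such $m$. It is bounded away from $0$ when $\nu-\nu_c$ is.

### 4.1 Return to the torus

In the rest of the paper, $j=N-1$. Let $m>0$ and $|s|\le r_j$, and run the map on $\Lambda$ up to scale $j$.

By induction on $i\le j$, the torus flow has the same $u_i,V_i$ as the flow on $\mathbb Z^4$. Its activities agree with those on $\mathbb Z^4$ for polymers of diameter at most $L^N/4$, and they satisfy $\|K_i\|_i\le M_2\vartheta_i$. Indeed, $Q$ and $y$ involve only small polymers, and (3.3) involves only small polymers and polymers inside $U$. Near such a $U$, the two versions of $C_{i+1}$ agree by finite range. The norm bound is Proposition 3.1.

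By (3.4), $Z=e^{-u_jL^{4N}}\tilde Z$, where $\tilde Z=\mathbb E_{\Gamma_j}\theta(I_j\circ K_j)(\Lambda)$ and $\Gamma_j$ is now the torus covariance. The torus has only $L^4$ blocks of scale $j$. So Taylor's formula for $e^{-V_j(\Lambda)}$, with Lemmas 2.1 and 3.2(a), gives

$$
\|\tilde Z-1+\mathbb E_{\Gamma_j}\theta V_j(\Lambda)\|_{\Lambda,\varphi}=O(\bar g_j^2),\qquad \tilde Z(0)=1+O(\vartheta_j\bar g_j). \tag{4.1}
$$

The constants are uniform when $(mL^N)^{-1}$ and $\|\varphi\|_\Lambda$ are bounded. The second estimate uses $V_j(\Lambda,0)=0$ and the factors $\vartheta_j$ in Lemma 2.1 and in $\|K_j\|_j$.

### 4.2 Proof of Theorem 1.1: susceptibility

Let $mL^j\ge1$, so that $1/\bar g_j=1/g+\mathsf b\log m^{-2}$. By (4.1) and (3.12), for $|s|\le r_j$,

$$
L^{-4N}D^2\log Z(0;\mathsf e,\mathsf e)=-L^{-2j}\big(\mu_j(s)+b\,g_j(s)+O(\bar g_j^2)\big).
$$

Here $b=O(1)$ is independent of $s$; it accounts for the difference between the values of $\Gamma_j(0)$ on $\Lambda$ and on $\mathbb Z^4$. The remainder is holomorphic, so its derivative at $0$ is $O(\bar g_j^2/r_j)=O(\bar g_j\mu_j')$. Since $\partial_\nu=(1+z_0)\partial_s$, equation (2.3) and Lemma 3.5 give, at $\nu=\nu(m)$,

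$$
\chi_N=\frac{1+z_0}{m^2}\big(1+O(\bar g_j(mL^j)^{-2})\big),\qquad \partial_\nu\chi_N^{-1}=Y_j(1+O(\bar g_j)).
$$

In particular, the infinite-volume limit exists, and

$$
\chi(g,\nu(m))=(1+z_0)/m^2. \tag{4.2}
$$

Define $A=(\mathsf bg_0)^\gamma/\eta_\infty$, evaluated at $m=0$. Then $A=(\mathsf bg)^\gamma(1+O(g))$. Recall that $Y_j=\eta_j(g_j/g_0)^\gamma$. By (3.16) and Lemmas 3.5–3.6,

$$
(\log\chi_N)^\gamma\,\partial_\nu\chi_N^{-1}=A^{-1}+o(1)\quad\text{at }\nu=\nu(m),\text{ as }m\downarrow0, \tag{4.3}
$$

uniformly in $N$ with $mL^{N-1}\ge1$.

Let $\Phi(t)=\int_0^t(\log s^{-1})^\gamma ds$. The left side of (4.3) is $\partial_\nu\Phi(1/\chi_N)$. For $0<m_1<m$, each point between $\nu(m_1)$ and $\nu(m)$ belongs to $\nu([m_1,m])$. Apply the mean value theorem between these two points, let $N\to\infty$, and then let $m_1\downarrow0$. The result is

$$
\Phi\big(1/\chi(g,\nu(m))\big)=(A^{-1}+o(1))(\nu(m)-\nu_c)\qquad(m\downarrow0).
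$$

Thus $\nu(m)>\nu_c$ for small $m>0$, and the mass associated to $\nu_c+\varepsilon$ tends to $0$ with $\varepsilon$. Since $\Phi(t)\sim t(\log t^{-1})^\gamma$, we obtain $\chi\sim A\varepsilon^{-1}(\log\chi)^\gamma$. Taking logarithms gives $\log\chi\sim\log\varepsilon^{-1}$, which completes the proof. ∎

### 4.3 Proof of Theorem 1.2: pressure and its derivatives

The change of variables in Section 2.1, with (4.1) and (3.12), gives for $|s|\le r_j$

$$
p_N\Big(g,\nu(m)+\frac s{1+z_0}\Big)=p_N(0,m^2)+\tfrac n2\log(1+z_0)-\bar u_j(s)+O(\vartheta_j\bar g_jL^{-4j}).
$$

By Cauchy's estimate, the error and its first two derivatives are $O(\vartheta_j/\bar g_j)$. This tends to $0$ uniformly for $m$ bounded below.

We have $\bar u_0=O(g)$, $\bar u_0'=\frac n2\mathsf C_{m^2}$ and $\bar u_0''=0$. Let $d_i=\bar u_{i+1}-\bar u_i$. By (3.15), Lemma 3.5 and Cauchy's estimate,

$$
d_i=O(\bar g_i^2L^{-4i}),\qquad d_i'=O(\bar g_iL^{-2i}),\qquad -d_i''=\Big(\frac{n\beta_i}{2(n+8)}+O(\vartheta_i\bar g_i)\Big)Y_i^2.
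$$

So $p_N$ and its first two derivatives converge locally uniformly in $\nu\in(\nu_c,\nu_c+\frac12)$, and the derivatives commute with the limit. We obtain $p=p(0,m^2)+O(g)$ and $-\partial_\nu p=\frac n2\mathsf C_{m^2}+O(g)$. Both converge as $m\downarrow0$, by Lemma 3.6. By (4.2), replacing $m^2$ by $1/\chi$ changes each by $O(g)$.

By (3.15), $\beta_ig_i^{2\gamma}=\int_{g_{i+1}}^{g_i}t^{2\gamma-2}dt+O(\vartheta_i\bar g_i^{1+2\gamma})$. With (2.5) and Lemma 3.5, this gives

$$
\partial_\nu^2p=-(1+z_0)^2\sum_{i\ge0}d_i''=\frac{n(1+z_0)^2\eta_\infty^2}{2(n+8)g_0^{2\gamma}}\int_{g_\infty}^{g_0}t^{2\gamma-2}dt+O(1).
$$

Here $g_\infty=\lim_ig_i\sim(\mathsf b\log\varepsilon^{-1})^{-1}$, and $1-2\gamma=(4-n)/(n+8)$. For $n\le4$, the integral diverges at the stated rate. For $n>4$, we have $2\gamma>1$, so the series converges uniformly in $m\in[0,1]$ by (2.5). By Lemma 3.6 it has a limit as $m\downarrow0$, and the limit of $\partial_\nu^2p$ is $\frac n{2(n-4)g}(1+O(g))>0$. ∎

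### 4.4 Proof of Theorem 1.3: scaling limits

Let $\rho$ be the value of $1+z_0$ at $m=0$, and let $m=m_N$ be the mass associated to $\nu_c+\varepsilon_N$. By (4.2) and Lemma 3.6, $(mL^N)^{-2}\to t$. By (2.2), the expectation in Theorem 1.3 equals

$$
\exp\big(\tfrac12m^2L^{-4N}(h_N,\Gamma_0h_N)\big)\frac{\tilde Z(f)}{\tilde Z(0)},\qquad f=mL^{-2N}\Gamma_0h_N.
$$

By Fourier series, the exponent converges to $\frac12(h,(1-t\Delta)^{-1}h)$.

The operator $m^2\Gamma_0$ is a contraction on $\ell^\infty$ and commutes with $\nabla$. Hence $\|f\|_\Lambda=O((mL^N)^{-1})$, with a constant depending on $h$. By (4.1), the ratio is $1+O(\bar g_{N-1}(mL^N)^{-1})$. If $t=0$, then $(mL^N)^{-1}\to0$. If $t>0$, then $m\to0$, and so $\bar g_{N-1}\to0$. In both cases the ratio tends to $1$. ∎
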